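\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\frH}{\mathfrak H}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bI}{\mathbf I}
\newcommand{\bT}{\mathbf T}
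\newcommand{\bS}{\mathbf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Sample}{\textsc{Sample}}

\title{Optimal space-time adaptive approximation of stochastic parabolic equations on bounded Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an adaptive wavelet algorithm for linear stochastic parabolic equations with gradient noise on bounded Lipschitz domains, and we prove that its convergence rate is optimal. Suppose that the solution can be approximated in the mean square energy norm with error $O(n^{-s})$ by $n$ freely chosen space-time terms, $0<s<1/2$, and that the data can be accessed at the same rate. Then the algorithm reaches this error with $O(n)$ operations on average. It does not know $s$, and its output is adapted, although the competing approximations may anticipate the noise. Rates above $1/2$ do not occur. For the heat equation with constant additive noise the critical rate is $1/(2d+2)$ on every bounded Lipschitz domain, while uniform grids give at most $1/(2d+4)$. For an equation with gradient noise the algorithm has a strictly higher rate than every piecewise polynomial scheme on a deterministic time grid.
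\end{abstract}

\section{Introduction}

Fix a bounded Lipschitz domain $\cO\subseteq\bR^d$ and independent Wiener processes $w^1,w^2,\dots$. This article is about the cost of computing the solution of
\begin{equation}\label{eq:main}
\left.\begin{aligned}
du&=\big((a^{ij}u_{x^i})_{x^j}+f\big)\,dt+(\sigma^{ik}u_{x^i}+g^k)\,dw^k_t&&\text{on }\Omega\times(0,1]\times\cO,\\
u&=0&&\text{on }\Omega\times(0,1]\times\partial\cO,\\
u(0,\cdot)&=u_0&&\text{on }\Omega\times\cO.
\end{aligned}\quad\right\}
\end{equation}
The coefficients and the data may be random. Both the noise and the irregularities of $\partial\cO$ make $u$ singular at the boundary, and its regularity is therefore measured in weighted Sobolev spaces \cite{Kry94,Kim14}. Cioica et al.\ \cite{CDK11} and Cioica, Kim, Lee and Lindner \cite{CKLL} converted such estimates into regularity in the Besov scale $B^\alpha_{\tau,\tau}(\cO)$, $1/\tau=\alpha/d+1/p$, which governs best $n$-term wavelet approximation. Their purpose was to justify adaptive numerical methods for stochastic partial differential equations (SPDEs).

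A regularity theorem shows that short wavelet expansions of $u(t)$ exist. It does not show that they can be found at proportional cost, and it leaves out the cost of resolving time. For deterministic problems this gap was closed by Cohen, Dahmen and DeVore \cite{CDD1,CDD2} in the elliptic case and by Schwab and Stevenson \cite{SS} in the parabolic case; see \cite{SVW,FHN,FGN} for later developments. For SPDEs, a spatially adaptive Rothe method with uniform time steps is analysed in \cite{CDD16}, and a posteriori estimates for additive noise are derived in \cite{MP}. Deterministic time steps that vary with the spatial mode are known to be optimal for certain stochastic heat equations on cubes \cite{MR}. We know of no algorithm that has been shown to attain the best $n$-term rate for a general class of SPDEs.

Our main result, Theorem~\ref{thm:main}, provides one. The benchmark is approximation by sums of terms $p(t)\one_I(t)\psi_\lambda(x)$, where $\psi_\lambda$ is a wavelet, $I$ is any interval and $p$ is a polynomial of bounded degree. The terms may be selected with full knowledge of the path of $u$. If $n$ terms on average give the error $O(n^{-s})$, $s<1/2$, then under the customary assumption on access to the data our algorithm yields $u_n$ with
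\[
\Big(\E\int_0^1\|u-u_n\|^2_{H^1_0(\cO)}\,dt\Big)^{1/2}\le C\,(\text{expected total work})^{-s}.
\]
There is no logarithmic loss and no smallness condition on $\sigma$ beyond stochastic parabolicity. The benchmark itself cannot have a rate above $1/2$ unless the noise term vanishes.

Three obstacles separate this from the deterministic theory.

First, every iterate enters an It\^o integral and so must be adapted. Thresholding in a temporal wavelet basis destroys adaptedness. We use a redundant \emph{causal} frame, in which each coefficient is computed from the past of its own frame element.

Second, the space-time variational formulation of \cite{SS} does not accommodate the term $\sigma^{ik}u_{x^i}dw^k$. We use a fixed point iteration that involves only scalar Ornstein--Uhlenbeck equations and contracts under stochastic parabolicity.

Third, stochastic integration does not preserve sparsity: a constant integrand at level $j$ produces a process that needs $4^j$ time steps. So the iteration map is not compressible in the sense of \cite{CDD2}. We prove an inverse estimate (Proposition~\ref{prop:inverse}) which shows that approximability of $u$ forces its diffusion part to be sparse on parabolic cells. This lets us discard the expensive part of the integrand and keep the contraction.

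The alternation of iteration and coarsening is taken from \cite{CDD2}, and the damped iteration is a stochastic version of Zarantonello's method. We apply linear operators by random sampling, as in Maurey's empirical method \cite{Pis} and in the randomized iterations of \cite{LW,WW}. Sampling has rate $1/2$, so here it costs nothing in order. The barrier $1/2$ for free-knot approximation of scalar diffusions goes back to \cite{CMR}.

The article is organized as follows. Section~\ref{sec:setting} fixes the setting and states the main theorem. Section~\ref{sec:tools} introduces the fixed point equation and the routines that discretize it. Section~\ref{sec:inverse} contains the inverse estimates, and Section~\ref{sec:alg} the algorithm and the proof of its optimality. In Section~\ref{sec:appl} we turn weighted Sobolev regularity into explicit rates and find the critical rate for the stochastic heat equation. We also show that, for a one-dimensional equation with gradient noise, the algorithm beats all deterministic time grids by a power. Gains of this kind are known for ordinary stochastic equations with irregular coefficients \cite{HH}; our example has constant coefficients and smooth data. Two technical proofs are in the appendix.

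The result has the following limits. The algorithm uses auxiliary random numbers, and error and work are controlled in expectation. The coefficients must be H\"older continuous in time with exponent above $1/2$, which is more than \cite{CKLL} assumes. The endpoint $s=1/2$ is not covered.

\medskip
\noindent\textbf{Notation and Conventions.}
We work on a probability space $(\Omega,\cF,\bP)$ with a filtration $(\cF_t)_{t\ge0}$ satisfying the usual conditions, relative to which the $w^k$ are Wiener processes. The space also carries countably many independent uniform variables, independent of $\cF_\infty$, for use by the algorithm. We let $\cG_t$ be generated by $\cF_t$ and all these variables. Repeated indices $i,j,k$ in equations are summed. Time intervals are open on the left and closed on the right, and $\chi_I:=|I|^{-1/2}\one_I$. We put $\rho(x):=\operatorname{dist}(x,\partial\cO)$. For $s\in(0,1/2)$ we always define $\tau\in(1,2)$ by
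\[
1/\tau=s+1/2 .
\]
Constants $N$ depend only on $\cO$, the wavelet basis and the constants in Assumption~\ref{ass:coeff}. Constants $C$ may also depend on $s$ and on the degree $q$ in Definition~\ref{def:spline}.

\section{Wavelet coordinates, approximation classes and the main result}\label{sec:setting}

Fix an integer $r\ge(d+3)/2$.

\begin{assumption}\label{ass:coeff}
The coefficients are predictable, and $\sigma^{ik}=0$ for $k>k_0$. There are $\beta\in(1/2,1]$ and $K,\delta_0>0$ such that, for every $\omega$, the norms of $a^{ij}$ and $\sigma^{ik}$ in $C^\beta([0,1];C^{r-1}(\overline\cO))$ are at most $K$, and
\[
\big(a^{ij}-\tfrac12\sigma^{ik}\sigma^{jk}\big)\xi^i\xi^j\ge\delta_0|\xi|^2,\qquad\xi\in\bR^d .
\]
The terms $f$ and $g$ are predictable and square integrable on $\Omega\times(0,1]$, with values in $H^{-1}(\cO)$ and $L_2(\cO;\ell_2)$, and $u_0\in L_2(\Omega,\cF_0;L_2(\cO))$.
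\end{assumption}

Then \eqref{eq:main} has a unique variational solution $u\in L_2(\Omega\times(0,1];H^1_0(\cO))$, see \cite{KR}.

We use a family $\{\psi_\lambda\}_{\lambda\in\Lambda}$, with levels $|\lambda|\in\bN_0$, that has the following properties for some $c_0,c_1,c_2>0$.
\begin{itemize}
\item[(W1)] It is an orthonormal basis of $L_2(\cO)$, and $\{2^{-|\lambda|}\psi_\lambda\}$ is a Riesz basis of $H^1_0(\cO)$.
\item[(W2)] $\psi_\lambda$ is supported in a ball $B_\lambda\subset\cO$ of radius $c_1 2^{-|\lambda|}$, and $\rho_\lambda:=\operatorname{dist}(B_\lambda,\partial\cO)\ge c_02^{-|\lambda|}$. The balls of one level have bounded overlap. Moreover $|D^i\psi_\lambda|\le N2^{|\lambda|(i+d/2)}$ for $0\le i\le r$.
\item[(W3)] If $\rho_\lambda\ge c_22^{-|\lambda|}$, then $\psi_\lambda$ is orthogonal to the polynomials of degree less than $r$.
\end{itemize}
Such bases exist on every bounded Lipschitz domain, for every $r$; see \cite[Definitions 2.4 and 2.31, Theorems 2.33 and 3.13]{Tri}. Put $\mu_\lambda:=4^{|\lambda|}$ and
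\begin{gather*}
\bu_\lambda:=2^{|\lambda|}(u,\psi_\lambda),\quad \bff_\lambda:=2^{-|\lambda|}(f,\psi_\lambda),\quad\bg_{\lambda,k}:=(g^k,\psi_\lambda),\quad\bu^0_\lambda:=(u_0,\psi_\lambda),\\
\bA_{\lambda'\lambda}:=-2^{-|\lambda|-|\lambda'|}(a^{ij}\partial_i\psi_\lambda,\partial_j\psi_{\lambda'}),\qquad
\bB_{(\lambda',k)\lambda}:=2^{-|\lambda|}(\sigma^{ik}\partial_i\psi_\lambda,\psi_{\lambda'}).
\end{gather*}
Equation \eqref{eq:main} becomes
\begin{equation}\label{eq:coord}
2^{-|\lambda|}d\bu_\lambda=2^{|\lambda|}F^*_\lambda\,dt+G^*_{\lambda,k}\,dw^k_t,\qquad F^*:=\bA\bu+\bff,\quad G^*:=\bB\bu+\bg .
\end{equation}
By (W1) there are $0<\delta_1\le K_1$ such that, for all $v\in\ell_2(\Lambda)$,
\begin{equation}\label{eq:coerc}
|\bA v|+|\bB v|\le K_1|v|,\qquad 2\langle\bA v,v\rangle+|\bB v|^2\le-\delta_1|v|^2 .
\end{equation}
For $\ell_2$-valued processes we write $\|v\|^2:=\E\int_0^1|v(t)|^2dt$, and for random sequences $\|v\|^2:=\E|v|^2$. Thus $\|\bu\|$ is equivalent to the norm of $u$ in $L_2(\Omega\times(0,1];H^1_0(\cO))$.

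\begin{defn}\label{def:spline}
Fix $q\in\bN_0$. A \emph{spline of size $n$} is a function $z=\sum_{l=1}^np_l(t)\one_{I_l}(t)\psi_{\lambda_l}(x)$ with intervals $I_l\subseteq(0,1]$ and polynomials $p_l$ of degree at most $q$. Its coordinates $\bz$ are defined like those of $u$. Let $e_n(u)$ be the infimum of $\|\bu-\bz\|$ over all random splines, adapted or not, of expected size at most $n$. For $s>0$ put
\[
|u|_s:=\|\bu\|+\sup_{n\ge1}n^se_n(u).
\]
\end{defn}

A method whose output is a spline needs at least one operation per term. So $e_n(u)$ bounds from below the error of every such method with expected work $n$.

Our algorithm operates on lists. An \emph{atom} is a triple $(\lambda,I,c)$. It represents $c\chi_I(t)\mathbf e_\lambda$, where $\mathbf e_\lambda$ is a unit vector, and it \emph{starts} at $\inf I$. For diffusion terms the index $\lambda$ is replaced by $(\lambda,k)$. Atoms are always cut down to $(0,1]$, which can only decrease $|c|$. A \emph{list} $L$ is a finite random family of such entries, with repetitions allowed. We write $[L]$ for the sum of the represented objects, $\#L$ for the number of entries, and $|L|:=\sum|c|$ for the \emph{mass}. A scalar multiple of a list is formed by scaling its coefficients $c$. A list is \emph{adapted} if, for each $t$, the sublist of entries starting at times $\le t$ is $\cG_t$-measurable; then $[L]$ is predictable. For $\eta>0$ put
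\[
\Delta_\eta(L,v):=\|[L]-v\|^2+\eta\,\E|L|+\eta^2\,\E\#L .
\]
The \emph{cells} of $\lambda$ are the $\mu_\lambda$ dyadic subintervals of $(0,1]$ of length $1/\mu_\lambda$. In sums over $\lambda$ and $J$, the interval $J$ runs through the cells of $\lambda$.

Work is counted in the real number model. Unit cost is charged for an arithmetic operation or elementary function, a uniform random number, a value $w^k_t$, and an entry of $\bA(t)$ or $\bB(t)$. The same holds for looking up the wavelets of level $j$ centred in a given dyadic cube of side $2^{-j}$. Sorting and searching are not counted; they would add a logarithmic number of comparisons per entry. As in \cite{CDD1,CDD2,SS}, the data are accessed through a given routine.

\begin{assumption}\label{ass:data}
There is $D<\infty$ such that $\|\bff\|^2+\|\bg\|^2\le D$ and the following hold.

\noindent\textup{\textbf{(i)}} For $\eta\in(0,1]$ a routine returns, with expected work at most $D\eta^{-\tau}$, adapted lists of atoms $L^f_\eta$, $L^g_\eta$ and an $\cF_0$-measurable list $L^0_\eta$ of pairs $(\lambda,c)$, representing $c\mathbf e_\lambda$, such that
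\[
\Delta_\eta(L^f_\eta,\bff)+\Delta_\eta(L^g_\eta,\bg)+\Delta_\eta(L^0_\eta,\bu^0)\le D\eta^{2-\tau}.
\]
\noindent\textup{\textbf{(ii)}} $\sum_{k>k_0}\sum_{\lambda,J}\bP\big(\|\bg_{\lambda,k}\|_{L_2(J)}>y\big)\le Dy^{-\tau}$ for all $y>0$.
\end{assumption}

\begin{remark}\label{rem:data}
Part (ii) is void for finitely many Wiener processes, since $k_0$ may be enlarged. Suppose the data do not depend on $t$ and their coordinates have a known deterministic majorant in $\ell_\tau$. Then the estimate in (i) holds if one returns the coordinates at which the majorant exceeds $\eta$.
\end{remark}

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass:coeff} hold. The algorithm of Section~\ref{sec:alg} produces adapted lists $L_1,L_2,\dots$ with the following property. Let $s\in(0,1/2)$ be such that $|u|_s<\infty$ and Assumption~\ref{ass:data} holds, and put $\Gamma:=1+D+|u|_s^2$. If $W_n$ is the total work spent on $L_1,\dots,L_n$, then
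\[
\|\bu-[L_n]\|^2\le C\Gamma\,2^{-n(2-\tau)},\qquad \E W_n+\E\#L_n\le C\Gamma\,2^{n\tau}.
\]
In particular,
\begin{equation}\label{eq:rate}
\|\bu-[L_n]\|\le C\,\Gamma^{s+1/2}\,(\E W_n)^{-s}.
\end{equation}
The parameters of the algorithm depend only on $\cO$, the basis and the constants in Assumption~\ref{ass:coeff}. They do not depend on $s$, $q$, $u$ or the data.
\end{thm}

When these conclusions hold we say that the algorithm \emph{has rate $s$}.

\section{A fixed point equation and its discretization}\label{sec:tools}

\subsection{The contraction}

Put $M:=2K_1^2/\delta_1$ and $\vartheta:=(1-\delta_1^2/(4K_1^2))^{1/2}<1$. For predictable $F,G$ and $\cG_0$-measurable $y$ define
\begin{gather*}
(\bT F)_\lambda(t):=\int_0^tM\mu_\lambda e^{-M\mu_\lambda(t-t')}F_\lambda(t')\,dt',\qquad
(\bS G)_\lambda(t):=2^{|\lambda|}\int_0^te^{-M\mu_\lambda(t-t')}G_{\lambda,k}(t')\,dw^k_{t'},\\
\cR(F,G,y):=\bT F+\bS G+\big(2^{|\lambda|}e^{-M\mu_\lambda t}y_\lambda\big)_\lambda .
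\end{gather*}
By Young's inequality $\|\bT\|\le1$. An \emph{impulse} is a triple $(\lambda,t_0,c)$. It starts at $t_0$ and represents $c\,2^{|\lambda|}e^{-M\mu_\lambda(t-t_0)}\one_{t>t_0}\mathbf e_\lambda$. The notation for lists applies to impulses as well.

\begin{lemma}\label{lem:contr}
We have $\bu=\cR(\bu+M^{-1}F^*,G^*,\bu^0)$, and
\begin{gather}
\|\cR(F,G,y)\|^2\le\|F\|^2+M^{-1}\|G\|^2+M^{-1}\|y\|^2,\label{eq:R}\\
\|(\bI+M^{-1}\bA)v\|^2+M^{-1}\|\bB v\|^2\le\vartheta^2\|v\|^2.\label{eq:theta}
\end{gather}
\end{lemma}

\begin{proof}
The process $v=\cR(F,G,y)$ is the solution of
\[
2^{-|\lambda|}dv_\lambda=M2^{|\lambda|}(F_\lambda-v_\lambda)\,dt+G_{\lambda,k}\,dw^k_t,\qquad 2^{-|\lambda|}v_\lambda(0)=y_\lambda .
\]
Comparison with \eqref{eq:coord} gives the first claim. Apply It\^o's formula to $\mu_\lambda^{-1}v_\lambda^2$, use $2v_\lambda(F_\lambda-v_\lambda)\le F_\lambda^2-v_\lambda^2$, and sum over $\lambda$. This gives \eqref{eq:R}. By \eqref{eq:coerc}, the left side of \eqref{eq:theta} is at most $(1-\delta_1/M+K_1^2/M^2)\|v\|^2=\vartheta^2\|v\|^2$.
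\end{proof}

\subsection{A causal frame}

Let $v\in L_2(0,1)$ be extended by zero. Fix $j\ge1$, put $I_{j,i}:=(i2^{-j},(i+1)2^{-j}]$, and let $v_i$ be the mean of $v$ over $I_{j,i}$. For $0\le i<2^j$ define
\begin{equation}\label{eq:frame}
(\cD v)_{j,i}:=2^{-j/2}\cdot\begin{cases}v_{i-1}-\frac12v_{i-3}-\frac12v_{i-4},&i\text{ even},\\[2pt]2v_{i-1}-v_{i-2}-v_{i-3},&i\text{ odd}.\end{cases}
\end{equation}
For a sequence $c=(c_{j,i})$ put $\cE c:=\sum_{j,i}c_{j,i}(\chi_{I_{j,i}}-\chi_{I_{j,i+1}})$ on $(0,1]$. The coefficient $(\cD v)_{j,i}$ depends only on the values of $v$ before $i2^{-j}$, and the function it multiplies vanishes up to that time. We say that the index $(j,i)$ starts at $i2^{-j}$. On $\ell_2(\Lambda)$-valued functions $\cD$ and $\cE$ act componentwise. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:frame}
The maps $\cD:L_2(0,1)\to\ell_2$ and $\cE:\ell_2\to L_2(0,1)$ are bounded, and $\cE\cD v=v$. For an interval $I\subseteq(0,1]$ put $j_I:=\lceil\log_2(1/|I|)\rceil$. At each level $j$, at most eight of the numbers $(\cD\chi_I)_{j,i}$ are nonzero, and they are bounded by $N2^{-|j-j_I|/2}$.
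\end{lemma}

\subsection{Random application of linear operators}

\begin{lemma}\label{lem:sample}
Let $L$ be a list of atoms and $\mathbf O\in\{\bA,\bB,\bT,\cD\}$, or let $L$ be a list of impulses and $\mathbf O=\bI$. For $\delta>0$ there is a routine $\Sample_\delta(\mathbf O,L)$, using fresh random numbers, whose output $L'$ satisfies
\[
\|[L']-\mathbf O[L]\|^2\le N\delta\,\E|L|,\qquad\E|L'|\le N\,\E|L| .
\]
The expected work and $\E\#L'$ are at most $N(1+\E\#L+\delta^{-1}\E|L|)$. The output consists of atoms, except that for $\mathbf O=\cD$ it consists of pairs $((\lambda,j,i),c)$. If $L$ is adapted, so is $L'$.
\end{lemma}

\subsection{Stochastic integrals}

Let $\eta,\kappa\in(0,1]$, $\delta:=\kappa\eta$ and $\ell_\kappa:=3+\log_2(1/\kappa)$. Let $L$ be an adapted list such that $G:=[L]$, indexed by $(\lambda,k)$, has finite norm. For each $(\lambda,k)$ and each cell $J$ of $\lambda$ put
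\[
x_{\lambda,k,J}:=\|G_{\lambda,k}\|_{L_2(J)},\qquad
\bar G_{\lambda,k}(t):=G_{\lambda,k}(t)\,\one\Big\{\int_{\inf J}^tG_{\lambda,k}^2>\eta^2\Big\},\quad t\in J .
\]
Call $(\lambda,k,J)$ \emph{active} if $x_{\lambda,k,J}>\eta$. Otherwise $\bar G_{\lambda,k}=0$ on $J$. For dyadic $I\subseteq J$ and $t\in I$ put
\[
\gamma_I(t):=\Big(\mu_\lambda|I|\int_{\inf I}^t\bar G_{\lambda,k}^2\Big)^{1/2},\qquad\gamma_I:=\gamma_I(\sup I).
\]
We call $I$ a \emph{left half} if it is the left half of a dyadic subinterval of $J$. The corresponding right half is denoted by $I^+$. The routine $\textsc{Ito}(L)$ returns two lists; there is no summation over $k$ in their entries.
\begin{itemize}
\item $P$ contains the impulse $\big(\lambda,\sup J,\int_J\bar G_{\lambda,k}\,dw^k\big)$ for each active $(\lambda,k,J)$.
\item $Z$ contains the atom $\big(\lambda,I^+,(\mu_\lambda|I|)^{1/2}\int_I\bar G_{\lambda,k}\one_{\gamma_I(t)>\delta}\,dw^k_t\big)$ for each $(\lambda,k)$ and each left half $I$ with $\gamma_I>\delta$.
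\end{itemize}
Both lists are adapted. Put
\[
\Theta:=\E\sum_{\rm active}\eta\,x_{\lambda,k,J}\big(1+\log_2(x_{\lambda,k,J}/\eta)\big).
\]

\begin{lemma}\label{lem:ito}
We have
\begin{gather*}
\|\bS\bar G-[P]-(\bI-\bT)[Z]\|^2\le4\kappa\ell_\kappa\Theta,\qquad\eta\,\E(|P|+|Z|)\le N\ell_\kappa\Theta,\\
\E(\#P+\#Z+\text{\rm work})\le N\big(1+\E\#L+\eta^{-2}\kappa^{-1}\ell_\kappa\Theta\big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $H:=\sum\min(\gamma_I^2,\delta\gamma_I)$, summed over $(\lambda,k)$ and all dyadic subintervals of all cells. Fix an active cell and write $x=x_{\lambda,k,J}$. The $2^\ell$ intervals of length $2^{-\ell}|J|$ satisfy $\sum\gamma_I^2\le2^{-\ell}x^2$, and hence $\sum\gamma_I\le x$. So the cell contributes to $H$ at most
\[
\sum_{\ell\ge0}\min(2^{-\ell}x^2,\delta x)\le\delta x\big(3+\log_2(x/\delta)\big)\le\kappa\ell_\kappa\,\eta x\big(1+\log_2(x/\eta)\big).
\]
Thus $\E H\le\kappa\ell_\kappa\Theta$.

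For $t\in J$ put $Y_\lambda(t):=2^{|\lambda|}\sum_k\int_{\inf J}^t\bar G_{\lambda,k}dw^k$. Integration by parts shows that $\bS\bar G$ is obtained by applying $\bI-\bT$ to the process $2^{|\lambda|}\sum_k\int_0^t\bar G_{\lambda,k}dw^k$. This process is $Y_\lambda$ plus the increments over the completed cells. Also $(\bI-\bT)\one_{t>t_0}=e^{-M\mu_\lambda(t-t_0)}\one_{t>t_0}$ in the component $\lambda$. Therefore
\[
\bS\bar G=[P]+(\bI-\bT)Y .
\]
If $t\in J$ is not a dyadic rational, the left halves $I$ with $t\in I^+$ form a partition of $(\inf J,t)$. Hence
\[
(Y-[Z])_\lambda(t)=2^{|\lambda|}\sum_k\sum_{I:\,t\in I^+}\int_I\bar G_{\lambda,k}\one_{\gamma_I(t')\le\delta}\,dw^k_{t'} .
\]
It\^o's isometry and integration in $t$ give $\|Y-[Z]\|^2=\E\sum_{\text{left halves}}\min(\gamma_I^2,\delta^2)\le\E H$. This proves the first estimate.

By Davis' inequality, $\E|Z|\le N\E\sum\gamma_I\one_{\gamma_I>\delta}\le N\delta^{-1}\E H$ and $\eta\E|P|\le N\Theta$. Also $\#Z\le\delta^{-2}H$ and $\E\#P\le\eta^{-2}\Theta$.

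It remains to count operations. For each $(\lambda,k)$ occurring in $L$, sort the endpoints of its atoms. Compute the step function $G_{\lambda,k}$ and the running integrals of $G_{\lambda,k}^2dt$ and $G_{\lambda,k}dw^k$ at its breakpoints. This costs $O(\#L)$ in total. Cells containing a breakpoint are tested for activity one by one, and each run of cells without breakpoints needs a single test. Since $\gamma_I$ increases with $I$, the intervals with $\gamma_I>\delta$ form a tree in each active cell, and they are found by descending from the root. There are at most $\delta^{-2}H$ of them. Each required integral or threshold time is obtained from the running integrals with $O(1)$ operations.
\end{proof}

\section{Inverse estimates}\label{sec:inverse}

Throughout this section, except in Proposition~\ref{prop:barrier}, the hypotheses of Theorem~\ref{thm:main} are in force. Put $\Gamma_y:=\Gamma y^{2-\tau}$. Call a process $v$ \emph{compressible} if for every $y>0$ there is a list of atoms $L$, not necessarily adapted, with
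\[
\|v-[L]\|^2+y\,\E|L|\le C\Gamma_y .
\]
The list may use additional independent random numbers.

\begin{lemma}\label{lem:compr}
The processes $\bu$, $F^*$ and $G^*$ are compressible.
\end{lemma}

\begin{proof}
For $y\ge1$ take the empty list. Let $y<1$.

Let $p$ be a polynomial of degree at most $q$, and let $t_0<\dots<t_m$ be a uniform partition of $I=(t_0,t_m]$. The step function
\[
p(t_0)\one_I+\sum_{i=1}^{m-1}\big(p(t_i)-p(t_{i-1})\big)\one_{(t_i,t_m]}
\]
comes from a list of mass at most $C\|p\|_{L_2(I)}$, and its $L_2$-distance from $p\one_I$ is at most $C\|p\|_{L_2(I)}/m$. A spline of size $n$ can be rewritten with at most $2n$ terms so that the intervals belonging to each $\lambda$ are disjoint. By the Cauchy--Schwarz inequality, a random spline $z$ of expected size at most $n$ is therefore a limit of lists of expected mass at most $Cn^{1/2}\|\bz\|$.

Choose splines $z_l$ of expected size at most $2^l$ with $\|\bu-\bz_l\|\le2|u|_s2^{-ls}$, $l\ge0$, and put $z_{-1}:=0$. Then
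\begin{equation}\label{eq:tele}
\bz_l-\bz_{l-1}\text{ is a limit of lists of expected mass at most }C|u|_s2^{l(1/2-s)}.
\end{equation}
Sum up to the first $l$ with $2^l\ge y^{-\tau}$. Since $2s\tau=2-\tau$ and $\tau(1/2-s)=\tau-1$, this shows that $\bu$ is compressible. If $L$ is the list obtained for $\bu$, then $\Sample_y(\bA,L)\cup L^f_y$ serves for $F^*$ and $\Sample_y(\bB,L)\cup L^g_y$ serves for $G^*$.
\end{proof}

Put $\Psi_y(x):=\min(x^2,y|x|)$ and $\osc_Jv:=\min_{c\in\bR}\|v-c\|_{L_2(J)}$.

\begin{lemma}\label{lem:huber}
If $v$ is compressible, then for all $y>0$
\[
\E\sum_{\lambda,j,i}\Psi_y\big((\cD v_\lambda)_{j,i}\big)+\E\sum_{\lambda,J}\Psi_y(\osc_Jv_\lambda)\le C\Gamma_y .
\]
The same holds for processes indexed by $(\lambda,k)$.
\end{lemma}

\begin{proof}
The maps $v\mapsto(|(\cD v_\lambda)_{j,i}|)$ and $v\mapsto(\osc_Jv_\lambda)$ are sublinear and bounded from $L_2(0,1;\ell_2)$ to $\ell_2$. They send an atom to a sequence of $\ell_1$-norm at most $N|c|$. For the first map this is Lemma~\ref{lem:frame}. For the second, only two cells can contain an endpoint of the atom. Now write $v=(v-[L])+[L]$ and use $\Psi_y(x_1+x_2)\le4x_1^2+2y|x_2|$.
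\end{proof}

Fix $\phi\in C_0^\infty(0,1)$, $\phi\ne0$, orthogonal to the polynomials of degree at most $q$. Then $\phi'$ is orthogonal to them too. Put $\phi_J(t):=\phi((t-\inf J)/|J|)$. By \eqref{eq:coord}, for each cell $J$ of $\lambda$,
\begin{equation}\label{eq:test}
\xi_{\lambda,J}:=\int_J\phi_JG^*_{\lambda,k}\,dw^k=-2^{-|\lambda|}\int_J\phi_J'\bu_\lambda\,dt-2^{|\lambda|}\int_J\phi_JF^*_\lambda\,dt .
\end{equation}
Note that $2^{-|\lambda|}\|\phi_J'\|_{L_2}$ and $2^{|\lambda|}\|\phi_J\|_{L_2}$ do not depend on $\lambda$ or $J$.

\begin{prop}\label{prop:inverse}
Put $x^*_{\lambda,k,J}:=\|G^*_{\lambda,k}\|_{L_2(J)}$. For all $y>0$,
\begin{equation}\label{eq:weak}
\sum_{\lambda,k,J}\bP(x^*_{\lambda,k,J}>y)\le C\Gamma y^{-\tau}.
\end{equation}
Consequently, with sums over $(\lambda,k,J)$,
\begin{equation}\label{eq:weak2}
\E\sum\min(x^*,y)^2+\E\sum_{x^*>y/2}y\,x^*\big(1+\log_2(2x^*/y)\big)\le C\Gamma_y .
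\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:test}, $|\xi_{\lambda,J}|\le C(\osc_J\bu_\lambda+\osc_JF^*_\lambda)$. Lemmas~\ref{lem:compr} and~\ref{lem:huber} give $\E\sum_{\lambda,J}\Psi_y(\xi_{\lambda,J})\le C\Gamma_y$.

Let $\cM_{\lambda,J}$ be the continuous martingale on $J$ given by the stochastic integral in \eqref{eq:test}. Denote its maximal modulus by $\cM^*$ and its terminal bracket by $\langle\cM\rangle$. Doob's inequality gives $y\,\bP(\cM^*>2y)\le\E|\xi|\one_{|\xi|>y}$. Hence
\[
\sum_{\lambda,J}\bP(\cM^*_{\lambda,J}>y)\le C\Gamma y^{-\tau}.
\]
Stopping $\cM$ when $|\cM|$ reaches $y$ shows that
\[
\bP(\langle\cM\rangle>y^2)\le\bP(\cM^*\ge y)+y^{-2}\E\min(\cM^*,y)^2\le4y^{-2}\int_0^yz\,\bP(\cM^*>z)\,dz .
\]
Since $\tau<2$, we get $\sum_{\lambda,J}\bP(\langle\cM_{\lambda,J}\rangle^{1/2}>y)\le C\Gamma y^{-\tau}$.

Comparing $G^*_{\lambda,k}$ with its mean over $J$ yields
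\[
x^*_{\lambda,k,J}\le C\big(\|\phi_JG^*_{\lambda,k}\|_{L_2(J)}+\osc_JG^*_{\lambda,k}\big)\le C\big(\langle\cM_{\lambda,J}\rangle^{1/2}+\osc_JG^*_{\lambda,k}\big).
\]
Together with Lemma~\ref{lem:huber} for $G^*$, this bounds the terms with $k\le k_0$ in \eqref{eq:weak}. For $k>k_0$ we have $G^*_{\lambda,k}=\bg_{\lambda,k}$, and Assumption~\ref{ass:data}(ii) applies. Finally, \eqref{eq:weak2} follows by integrating \eqref{eq:weak}, because $1<\tau<2$.
\end{proof}

The range of $s$ in Theorem~\ref{thm:main} is complete up to its endpoint.

\begin{prop}\label{prop:barrier}
Under Assumption~\ref{ass:coeff}, if $\|G^*\|>0$, then $|u|_s=\infty$ for all $s>1/2$.
\end{prop}

\begin{proof}
Let $h_I$ be the $L_2$-normalized Haar functions and $H_I$ their primitives. Thus $H_I$ is supported in $I$, $|H_I|\le|I|^{1/2}/2$, and $\|H_I\|_{L_2}=|I|/\sqrt{12}$. By \eqref{eq:coord},
\begin{equation}\label{eq:haar}
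\int\bu_\lambda h_I\,dt=-\mu_\lambda\int H_IF^*_\lambda\,dt-2^{|\lambda|}\int H_IG^*_{\lambda,k}\,dw^k .
\end{equation}
Suppose $|u|_s<\infty$ for some $s>1/2$. Statement \eqref{eq:tele} remains valid, and its bounds are now summable in $l$. The Haar coefficients of $\chi_I$ are bounded in $\ell_1$, uniformly in the interval $I$. By Fatou's lemma, $\E\sum_I|\int\bu_\lambda h_I|<\infty$. So the sum over $|I|=2^{-j}$ tends to zero as $j\to\infty$.

The drift terms in \eqref{eq:haar} contribute $O(2^{-j/2})$ to that sum. For a predictable $\ell_2$-valued process $G$ put $S_j(G):=\E\sum_{|I|=2^{-j}}|\int H_IG_k\,dw^k|$. This is a seminorm with $S_j(G)\le\|G\|/2$. If $G$ is a step process on a dyadic grid, then $S_j(G)=(6\pi)^{-1/2}\E\int_0^1|G|\,dt$ for large $j$. By density, $S_j(G)$ converges to this value for every $G$. It follows that $G^*_\lambda=0$ for all $\lambda$, a contradiction.
\end{proof}

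\section{The adaptive algorithm and its optimality}\label{sec:alg}

The algorithm has two parameters besides $M$, namely $p\in\bN$ and $\kappa\in(0,1]$. They are fixed in the proof below. For a threshold $\eta$ put $\delta:=\kappa\eta$.

\medskip\noindent$\textsc{Step}_\eta(L)$. Regard $L^0_\eta$ as a list of impulses at time $0$, and compute
\begin{align*}
L_F&:=L\cup M^{-1}\big(\Sample_\delta(\bA,L)\cup L^f_\eta\big),\qquad L_G:=\Sample_\delta(\bB,L)\cup L^g_\eta,\\
(P,Z)&:=\textsc{Ito}(L_G),\\
L'&:=\Sample_\delta\big(\bT,L_F\cup(-Z)\big)\cup Z\cup\Sample_\delta(\bI,P\cup L^0_\eta).
\end{align*}
Return $L'$.

\medskip\noindent$\textsc{Coarsen}_\eta(L)$. Compute $\tilde c:=[\Sample_\delta(\cD,L)]$ by adding up entries with equal indices. For each $(\lambda,j,i)$ with $|\tilde c_{\lambda,j,i}|>\eta$, return the atoms $(\lambda,I_{j,i},\tilde c_{\lambda,j,i})$ and $(\lambda,I_{j,i+1},-\tilde c_{\lambda,j,i})$.

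\medskip\noindent\textbf{Algorithm.} Put $L_0:=\emptyset$. For $n=1,2,\dots$ and $\eta=2^{-n}$, obtain $L_n$ from $L_{n-1}$ by applying $\textsc{Step}_\eta$ $p$ times and then $\textsc{Coarsen}_\eta$ once.

\medskip
All lists produced in this way are adapted. For an adapted list $L$ write
\[
\mathfrak e(L):=\|[L]-\bu\|,\qquad\mathfrak s(L):=\mathfrak e(L)^2+\eta\,\E|L| .
\]
In the next two lemmas the constants $N$ and $C$ do not depend on $\kappa$ or $\eta$.

\begin{lemma}\label{lem:step}
The list $L'=\textsc{Step}_\eta(L)$ satisfies
\begin{gather}
\mathfrak e(L')\le\vartheta\,\mathfrak e(L)+N\big(\kappa\ell_\kappa\,\mathfrak s(L)\big)^{1/2}+C\Gamma_\eta^{1/2},\label{eq:s1}\\
\mathfrak s(L')\le N\ell_\kappa\big(\mathfrak s(L)+C\Gamma_\eta\big),\label{eq:s2}\\
\eta^2\,\E(\#L'+\text{\rm work})\le N\kappa^{-1}\ell_\kappa\big(\Delta_\eta(L,\bu)+C\Gamma_\eta\big).\label{eq:s3}
\end{gather}
\end{lemma}

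\begin{proof}
Write $\mathfrak s=\mathfrak s(L)$, $v=[L]-\bu$ and $G=[L_G]$. By Lemma~\ref{lem:sample} and Assumption~\ref{ass:data},
\begin{equation}\label{eq:FG}
\big\|[L_F]-(\bu+M^{-1}F^*)-(\bI+M^{-1}\bA)v\big\|^2+\|G-G^*-\bB v\|^2\le N(\kappa\mathfrak s+\Gamma_\eta)
\end{equation}
and $\eta\E(|L_F|+|L_G|)\le N(\mathfrak s+\Gamma_\eta)$. In particular $\|G-G^*\|^2\le N(\mathfrak s+\Gamma_\eta)$.

We next bound $\Theta$. Fix an active cell and put $\varrho:=\|G_{\lambda,k}-G^*_{\lambda,k}\|_{L_2(J)}$, so that $x\le x^*+\varrho$. If $\varrho\ge x/2$, then $\eta x(1+\log_2(x/\eta))\le2x^2\le8\varrho^2$. Otherwise $\eta<x<2x^*$. Hence \eqref{eq:weak2} gives
\begin{equation}\label{eq:Theta}
\Theta\le8\|G-G^*\|^2+C\Gamma_\eta\le N\mathfrak s+C\Gamma_\eta .
\end{equation}

Now consider the passage from $G$ to $\bar G$. On each cell, $\bar G_{\lambda,k}-G_{\lambda,k}$ has $L_2$-norm at most $\eta$. Also $|\bar G-G^*|\le|G-G^*|+|G^*|$ in each component at each time. Therefore
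\[
\|\bar G_{\lambda,k}-G^*_{\lambda,k}\|_{L_2(J)}\le\|G_{\lambda,k}-G^*_{\lambda,k}\|_{L_2(J)}+\min(x^*_{\lambda,k,J},\eta).
\]
By Minkowski's inequality and \eqref{eq:weak2},
\begin{equation}\label{eq:drop}
\|\bar G-G^*\|\le\|G-G^*\|+C\Gamma_\eta^{1/2}.
\end{equation}
The factor $1$ on the right is what preserves the contraction.

Let $V:=\cR([L_F],\bar G,y)$, where $y$ is the sequence represented by the pairs in $L^0_\eta$. Lemma~\ref{lem:contr}, \eqref{eq:FG} and \eqref{eq:drop} give
\[
\|V-\bu\|\le\vartheta\|v\|+N(\kappa\mathfrak s)^{1/2}+C\Gamma_\eta^{1/2}.
\]
By Lemmas~\ref{lem:sample} and~\ref{lem:ito} and by \eqref{eq:Theta},
\[
\|[L']-V\|^2\le N\kappa\ell_\kappa\Theta+N\delta\,\E\big(|L_F|+|Z|+|P|+|L^0_\eta|\big)\le N\kappa\ell_\kappa(\mathfrak s+C\Gamma_\eta).
\]
Since $\kappa\ell_\kappa\le N$, this proves \eqref{eq:s1}. The same lemmas give $\eta\E|L'|\le N\ell_\kappa(\mathfrak s+C\Gamma_\eta)$, whence \eqref{eq:s2}. Adding their bounds for lengths and work, and using $\eta^2\le\Gamma_\eta$, we obtain \eqref{eq:s3}.
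\end{proof}

\begin{lemma}\label{lem:coarsen}
The list $L'=\textsc{Coarsen}_\eta(L)$ satisfies
\[
\Delta_\eta(L',\bu)\le N\big(\mathfrak e(L)^2+\kappa\,\mathfrak s(L)\big)+C\Gamma_\eta,
\]
and the expected work is at most $N\big(1+\kappa^{-1}\eta^{-2}\Delta_\eta(L,\bu)\big)$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:frame} and~\ref{lem:sample} give the work bound and $\|\tilde c-\cD\bu\|^2\le N(\mathfrak e(L)^2+\kappa\mathfrak s(L))$. For real $x$ and $y$,
\[
\big|x\one_{|x|>\eta}-y\big|^2+\eta|x|\one_{|x|>\eta}\le5\big(|x-y|^2+\Psi_\eta(y)\big).
\]
To see this, distinguish whether $|y|\le2\eta$ when $|x|\le\eta$, and whether $|y|\ge|x|/2$ when $|x|>\eta$. Apply the inequality to the entries of $\tilde c$ and $\cD\bu$, sum, and use Lemma~\ref{lem:huber}. The claim follows because $\cE$ is bounded, $\cE\cD\bu=\bu$, and $\eta^2\#L'\le2\eta\sum|\tilde c|\one_{|\tilde c|>\eta}$.
\end{proof}

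\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n$ and $\eta=2^{-n}$. Let $L^{(i)}$ be the result of $i$ steps applied to $L^{(0)}=L_{n-1}$. In this proof $C'$ denotes constants that may depend on $p$ and $\kappa$ as well. By \eqref{eq:s2},
\[
\mathfrak s(L^{(i)})\le(N\ell_\kappa)^i\,\mathfrak s(L^{(0)})+C'\Gamma_\eta,\qquad 0\le i\le p .
\]
Insert this into \eqref{eq:s1}, iterate, and apply Lemma~\ref{lem:coarsen}. This gives
\[
\Delta_\eta(L_n,\bu)\le N\Big(\vartheta^{2p}+p^2\kappa\,(N\ell_\kappa)^{p+1}\Big)\Delta_\eta(L_{n-1},\bu)+C'\Gamma_\eta .
\]
Choose first $p$ large and then $\kappa$ small, so that the factor in front of $\Delta_\eta(L_{n-1},\bu)$ is at most $1/4$. This is possible because $\ell_\kappa$ grows only logarithmically as $\kappa\to0$. The choice involves only $\vartheta$ and constants $N$, so it is independent of $s$, $q$, $u$ and the data.

Put $\Delta_n:=\Delta_{2^{-n}}(L_n,\bu)$. Since $\Delta_\eta$ increases with $\eta$,
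\[
\Delta_n\le\tfrac14\Delta_{n-1}+C\Gamma2^{-n(2-\tau)},\qquad\Delta_0=\|\bu\|^2\le\Gamma .
\]
As $2-\tau<1$, it follows that $\Delta_n\le C\Gamma2^{-n(2-\tau)}$. This bounds the error and $\E\#L_n$. By Lemmas~\ref{lem:step} and~\ref{lem:coarsen}, the expected work in round $n$ is at most $C4^n(\Delta_{n-1}+\Gamma2^{-n(2-\tau)})\le C\Gamma2^{n\tau}$. Summation over the rounds bounds $\E W_n$. Finally, \eqref{eq:rate} follows from $2-\tau=2s\tau$.
\end{proof}

\section{Convergence rates on Lipschitz domains and the gain from adaptivity}\label{sec:appl}

In this section $C$ may also depend on the equation and on the exponents considered. We begin with a sufficient condition for $|u|_s<\infty$. Put
\[
X_{\lambda,J}^2:=\int_J\big(\bu_\lambda^2+(F^*_\lambda)^2+|G^*_\lambda|_{\ell_2}^2\big)\,dt .
\]

\begin{lemma}\label{lem:direct}
If $0<s<1/2$ and $\E\sum_{\lambda,J}X_{\lambda,J}^\tau<\infty$, then $|u|_s<\infty$.
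\end{lemma}

\begin{proof}
Expand $\bu_\lambda$ in the orthonormal basis formed by the functions $\chi_J$ and the Haar functions $h_I$, $I\subseteq J$. The coefficient of $\chi_J$ is bounded by $X_{\lambda,J}$. By \eqref{eq:haar} and the Burkholder--Davis--Gundy and H\"older inequalities,
\[
\E\sum_{I\subseteq J,\;|I|=2^{-\ell}|J|}\Big|\int\bu_\lambda h_I\Big|^\tau\le C\,2^{-\ell\tau/2}\,2^{\ell(1-\tau/2)}\,\E X_{\lambda,J}^\tau .
\]
This is summable in $\ell$ because $\tau>1$. So the coefficients $c$ satisfy $S:=\E\sum|c|^\tau<\infty$. Keeping those with $|c|>y$ gives a spline of expected size at most $2Sy^{-\tau}$ and squared error at most $Sy^{2-\tau}$.
\end{proof}

\subsection{From weighted Sobolev spaces to convergence rates}

For $m\in\bN_0$ the space $H^m_{2,\theta}(\cO)$ has the squared norm $\sum_{i\le m}\int_\cO\rho^{2i+\theta-d}|D^iv|^2dx$. For $m\ge1$, a solution $u$ in the space $\frH^{m+1}_{2,\theta}(\cO,1)$ of \cite{Kim14,CKLL} is square integrable on $\Omega\times(0,1]$ with values in $H^{m+1}_{2,\theta-2}(\cO)$. The same holds for its drift with values in $H^{m-1}_{2,\theta+2}(\cO)$ and for its diffusion part with values in $H^m_{2,\theta}(\cO;\ell_2)$. The following is a space-time counterpart of the embedding \cite[Theorem 6.9]{CKLL}.

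\begin{thm}\label{thm:weighted}
Let $1\le m<r$ and $\nu>0$. If $u\in\frH^{m+1}_{2,d-2\nu}(\cO,1)$, then $|u|_s<\infty$ for
\[
0<s<\min\Big\{\frac12,\ \frac\nu{d+1},\ \frac m{d+2}\Big\}.
\]
The algorithm therefore has every such rate for which Assumption~\ref{ass:data} holds.
\end{thm}

\begin{proof}
On $B_\lambda$ the function $\rho$ is comparable to $\rho_\lambda$. For $|\lambda|=j$ and $l\le r$,
\[
(v,\psi_\lambda)^2\le C(2^j\rho_\lambda)^{-2l}\rho_\lambda^{d-\theta}\sum_{i\le l}\int_{B_\lambda}\rho^{2i+\theta-d}|D^iv|^2dx .
\]
Under the condition in (W3) this follows by polynomial approximation on $B_\lambda$. Otherwise $2^j\rho_\lambda$ is comparable to $1$, and the term $i=0$ suffices. Apply this to $u$, its drift and its diffusion part. By bounded overlap,
\[
\sum_{|\lambda|=j}(2^j\rho_\lambda)^{2m}\rho_\lambda^{-2\nu}\sum_J\E X_{\lambda,J}^2\le C .
\]
For any set $\Lambda'$ of indices of level $j$, H\"older's inequality and $2\tau/(2-\tau)=1/s$ give
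\begin{equation}\label{eq:holder}
\E\sum_{\lambda\in\Lambda'}\sum_JX_{\lambda,J}^\tau\le C\Big(4^j\sum_{\lambda\in\Lambda'}(2^j\rho_\lambda)^{-m/s}\rho_\lambda^{\nu/s}\Big)^{1-\tau/2}.
\end{equation}
This also holds for $\nu=0$. Since $|\{\rho<t\}|\le Nt$, at most $N2^{i+j(d-1)}$ indices of level $j$ satisfy $2^j\rho_\lambda\le2^i$, $i\ge0$. So the expression in brackets is at most
\[
C(1+j)\big(2^{j(d+1-\nu/s)}+2^{j(d+2-m/s)}\big).
\]
Sum over $j$ and apply Lemma~\ref{lem:direct}.
\end{proof}

Let the coefficients be independent of $x$. By \cite[Theorem 2.12]{Kim14}, see also \cite[Theorem 4.1]{CKLL}, there is $\nu_0>0$ with the following property. If $0\le\nu<\nu_0$, $\theta=d-2\nu$, and $f$, $g$, $u_0$ are square integrable with values in $H^{m-1}_{2,\theta+2}$, $H^m_{2,\theta}$, $H^m_{2,\theta}$, respectively, then $u\in\frH^{m+1}_{2,\theta}(\cO,1)$. Thus Theorem~\ref{thm:weighted} applies on every bounded Lipschitz domain. The number $\nu_0$ is not explicit, but the algorithm does not need it.

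\subsection{The stochastic heat equation}

\begin{thm}\label{thm:heat}
Let $\cO$ be any bounded Lipschitz domain, and let $u$ solve $du=\Delta u\,dt+dw^1_t$ with $u_0=0$.

\noindent\textup{\textbf{(i)}} The algorithm has every rate $s<1/(2d+2)$.

\noindent\textup{\textbf{(ii)}} $|u|_s=\infty$ for $s>1/(2d+2)$.

\noindent\textup{\textbf{(iii)}} If a random spline $z$ uses only levels below $j$ and a uniform time grid with $n$ steps, then $\|\bu-\bz\|\ge C^{-1}\max(2^{-j/2},n^{-1/4})$. So uniform grids, which have about $n2^{jd}$ degrees of freedom, have rate at most $1/(2d+4)$.
\end{thm}

\begin{proof}
Here $G^*_\lambda=\bg_\lambda=\int\psi_\lambda\,dx$. We have $|\bg_\lambda|\le N2^{-|\lambda|d/2}$, and $\bg_\lambda\ne0$ only for the at most $N2^{j(d-1)}$ indices of level $j$ with $\rho_\lambda<c_22^{-j}$. By Remark~\ref{rem:data}, Assumption~\ref{ass:data} holds whenever $\tau>2(d-1)/d$. This includes all $s\le1/(2d+2)$ and some larger $s$. The wavelets of level below $j$ vanish on $\{\rho<c_02^{-j}\}$. Hence
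\begin{equation}\label{eq:tail}
\sum_{|\lambda|\ge j}\bg_\lambda^2\ge|\{\rho<c_02^{-j}\}|\ge C^{-1}2^{-j}.
\end{equation}

(i) Let $0<\nu<1/2$ and let $A$ be the negative Dirichlet Laplacian on $L_2(\cO)$. The constant function $1$ belongs to $H^\nu(\cO)=D(A^{\nu/2})$. By the spectral theorem and It\^o's isometry, $\E\|A^{(1+\nu)/2}u(t)\|_{L_2}^2\le\frac12\|A^{\nu/2}1\|_{L_2}^2$. The Laplacian is an isomorphism from $H^{1+\nu}_0(\cO)$ onto $H^{\nu-1}(\cO)$, see \cite[Theorem 0.5]{JK}. Thus $D(A^{(1+\nu)/2})\subseteq H^{1+\nu}_0(\cO)$. Hardy's inequality \cite[Theorem 1.4.4.4]{Gri} now shows that $\rho^{-1-\nu}u$ is square integrable on $\Omega\times(0,1]\times\cO$. Since also $1\in H^1_{2,d-2\nu}(\cO)$, the lifting result \cite[Corollary 3.9]{CKLL} gives $u\in\frH^2_{2,d-2\nu}(\cO,1)$. Apply Theorem~\ref{thm:weighted} with $m=1$ and let $\nu\uparrow1/2$.

(ii) It suffices to consider $s<1/2$ for which Assumption~\ref{ass:data} holds. Suppose $|u|_s<\infty$. We have $x^*_{\lambda,1,J}=2^{-|\lambda|}|\bg_\lambda|\le y:=N2^{-j(1+d/2)}$ for $|\lambda|\ge j$. So \eqref{eq:tail} and \eqref{eq:weak2} give $2^{-j}\le Cy^{2-\tau}$ for all $j$. This forces $2-\tau\le2/(d+2)$, that is, $s\le1/(2d+2)$.

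(iii) Suppose that $\bz_\lambda$ and $(\bA\bz)_\lambda$ are polynomials of degree at most $q$ on a cell $J$. They can then be subtracted in \eqref{eq:test}, and It\^o's isometry gives
\[
\bg_\lambda^2|J|\le C\,\E\int_J\Big((\bu-\bz)_\lambda^2+\big(\bA(\bu-\bz)\big)_\lambda^2\Big)dt .
\]
If $4^{|\lambda|}\ge2n$, this applies to at least half of the cells. If $\bg_\lambda\ne0$ and $|\lambda|\ge j+N$, it applies to all cells, because $z$ vanishes on $B_\lambda$. Sum over these $\lambda$ and $J$ and use \eqref{eq:tail}.
\end{proof}

\subsection{Gradient noise and path-dependent grids}

With gradient noise, the energy near the boundary is concentrated at random times. A grid that is chosen in advance cannot follow them. Consider
\begin{equation}\label{eq:1d}
du=u_{xx}\,dt+\sigma u_x\,dw^1_t\quad\text{on }\cO=(0,1),\qquad0<\sigma^2<2,
\end{equation}
with deterministic $u_0\in C_0^\infty(\cO)$, $u_0\ge0$, $u_0\ne0$. Put
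\[
b:=\frac\pi{\arccos(-\sigma^2/2)}-1\in(0,1).
\]
The link between second moments of such equations and diffusions in a wedge, from which this exponent comes, appears in Ledger \cite{Led}.

\begin{thm}\label{thm:grad}
\textup{\textbf{(i)}} Let $z$ be any $H^1_0(\cO)$-valued process that is a polynomial of degree at most $q$ in $t$ on each interval of a deterministic partition of $(0,1]$ into $n$ intervals. Then $\|\bu-\bz\|\ge C^{-1}n^{-b/4}$.

\noindent\textup{\textbf{(ii)}} Let $s<b/(2+2b)$. If the order $r$ of the wavelets is large enough, the algorithm has rate $s$.
\end{thm}

Note that $b/(2+2b)>b/4$ for every admissible $\sigma$, and that the ratio tends to $2$ as $\sigma^2\uparrow2$. In (i) the spatial resolution is free of charge, whereas (ii) counts all the work.

\begin{proof}
We solve \eqref{eq:1d} up to time $2$. By the maximum principle \cite{Kry07}, $u\ge0$. For an interval $B$ let $u_B(t)$ be the mean of $u(t)$ over $B$, and put $\rho_B:=\sup_B\rho$.

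\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{eq:mom}
\E u_B(t)\le C\rho_B,\qquad\E u_B(t)^2\le C\rho_B^{1+b},\qquad\E u_{(h,2h)}(t)^2\ge C^{-1}h^{1+b},
\end{equation}
where the last bound is for small $h$ and $t\in[1/2,1]$. The first bound holds because $\E u$ solves the heat equation.

Since $(u,u_x)=0$, the energy identity gives $\|u(t)\|_{L_2}\le\|u_0\|_{L_2}$ almost surely. So $V(t,x,y):=\E u(t,x)u(t,y)$ belongs to $L_2(0,2;H^1_0(\cO^2))$. By It\^o's product rule it solves
\[
V_t=V_{xx}+V_{yy}+\sigma^2V_{xy},\qquad V(0)=u_0\otimes u_0 .
\]
A linear change of variables turns this into the heat equation on a rhombus, whose angle at the images of $(0,0)$ and $(1,1)$ is $\pi/(1+b)$. Let $\varphi>0$ be the first Dirichlet eigenfunction. Expand it in Bessel functions in polar coordinates $(R,\alpha)$ at one of these vertices. The first coefficient is positive, so $\varphi$ is comparable to $R^{1+b}\sin((1+b)\alpha)$ near the vertex. The maximum principle gives $V\le C\varphi$. On a bounded Lipschitz domain the Dirichlet heat kernel is bounded below by $C^{-1}\varphi\otimes\varphi$ for $t\in[1/2,1]$, by intrinsic ultracontractivity \cite{DS}. So $V\ge C^{-1}\varphi$ at these times. This proves \eqref{eq:mom}.

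\noindent\textbf{Step 2.} We prove (i). Choose a small $h=2^{-j}$ with $4n\le h^{-2}\le Cn$. At least $h^{-2}/4$ dyadic intervals $J\subseteq(1/2,1]$ of length $h^2$ contain no partition point in their interior. Let $\zeta$ be continuous and piecewise linear, with $\zeta(0)=0$, $\zeta=1$ on $[\varepsilon h,h]$, and $\zeta=0$ on $[2h,1]$. Then $(u_x,\zeta)=u_{(h,2h)}-u_{(0,\varepsilon h)}$. By \eqref{eq:mom} we can fix $\varepsilon>0$ so that $\E(u_x,\zeta)^2\ge C^{-1}h^{1+b}$ on $[1/2,1]$. With $v:=u-z$, on each of the intervals $J$,
\[
\sigma\int_J\phi_J(u_x,\zeta)\,dw^1=-\int_J\phi_J'(v,\zeta)\,dt+\int_J\phi_J(v_x,\zeta')\,dt .
\]
We have $|(v,\zeta)|\le Ch^{3/2}\|v_x\|_{L_2}$ and $|(v_x,\zeta')|\le Ch^{-1/2}\|v_x\|_{L_2}$. Taking second moments gives
\[
h^{3+b}\le Ch\,\E\int_J\|v_x\|_{L_2}^2dt .
\]
Summing over $J$ yields $h^b\le C\|\bu-\bz\|^2$, which is (i).

\noindent\textbf{Step 3.} We prove (ii). Let $|\lambda|=j$. Moving all derivatives onto $\psi_\lambda$ and using $u\ge0$, we get
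\[
X_{\lambda,J}\le C2^{-j/2}\sup_{t\in J}u_{B_\lambda}(t).
\]
Put $t_*:=\sup J+4^{-j}$. For $t\in J$ we have $\E[u(t_*)|\cF_t]=e^{(t_*-t)\Delta}u(t)$. By (W2), domain monotonicity and scaling, the kernel of this operator is at least $C^{-1}2^j$ on $B_\lambda\times B_\lambda$. Hence $u_{B_\lambda}(t)\le C\,\E[u_{B_\lambda}(t_*)|\cF_t]$. Doob's inequality, H\"older's inequality and \eqref{eq:mom} give
\[
\E X_{\lambda,J}^\tau\le C2^{-j\tau/2}\big(\E u_{B_\lambda}(t_*)\big)^{2-\tau}\big(\E u_{B_\lambda}(t_*)^2\big)^{\tau-1}\le C2^{-j\tau/2}\rho_\lambda^{1+b(\tau-1)}.
\]
For $\epsilon\in(0,1)$, the indices of level $j$ with $\rho_\lambda\le2^{-j(1-\epsilon)}$ therefore contribute to $\E\sum X^\tau_{\lambda,J}$ at most
\[
C\,2^{j(2+\epsilon)}\,2^{-j\tau/2}\,2^{-j(1-\epsilon)(1+b(\tau-1))}.
\]
The condition $s<b/(2+2b)$ is equivalent to $\tau/2+b(\tau-1)>1$. So these bounds are summable in $j$ if $\epsilon$ is small.

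For the remaining indices we use that $u\in\frH^{m+1}_{2,1}(\cO,1)$ for all $m$, by the theorem of \cite{Kim14} quoted above. Estimate \eqref{eq:holder} with $\nu=0$ bounds their contribution at level $j$ by $C(2^{j(3-\epsilon m/s)})^{1-\tau/2}$. This is summable if $3s/\epsilon<m<r$. Lemma~\ref{lem:direct} gives $|u|_s<\infty$. Finally $|\bu^0_\lambda|\le C2^{-|\lambda|(r+1/2)}$, so Assumption~\ref{ass:data} holds by Remark~\ref{rem:data}, and Theorem~\ref{thm:main} applies.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Define $P_jv:=2v_{i-1}-v_{i-2}$ on $I_{j,i}$, for $j\ge0$. Then $P_0v=0$ on $(0,1]$, and $P_jv\to v$ in $L_2(0,1)$. In terms of the means at level $j\ge1$, the value of $P_jv-P_{j-1}v$ on $I_{j,i}$ is
\[
\begin{cases}v_{i-1}-2v_{i-2}+\frac12(v_{i-3}+v_{i-4}),&i\text{ even},\\[2pt]2v_{i-1}-2v_{i-2}-v_{i-3}+\frac12(v_{i-4}+v_{i-5}),&i\text{ odd}.\end{cases}
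\]
By \eqref{eq:frame} this equals $2^{j/2}((\cD v)_{j,i}-(\cD v)_{j,i-1})$, where $(\cD v)_{j,-1}:=0$. Summing over $j$ gives $\cE\cD v=v$, once boundedness is known.

The functions on $\bR$ that represent the functionals \eqref{eq:frame}, and the functions $\chi_{I_{j,i}}-\chi_{I_{j,i+1}}$, are step functions with mean zero and at most five jumps. They are bounded by $N2^{j/2}$ and supported within distance $4\cdot2^{-j}$ of $i2^{-j}$. Two functions of levels $j\le j'$ from one family are orthogonal unless the support of the finer one contains a jump of the coarser one. In that case their inner product is at most $N2^{-(j'-j)/2}$. Each row of either Gram matrix thus has at most $N$ nonzero entries per level, and Schur's test shows that $\cD$ and $\cE$ are bounded.

Finally, $(\cD\chi_I)_{j,i}=0$ unless $((i-4)2^{-j},i2^{-j})$ contains an endpoint of $I$. In any case $|(\cD\chi_I)_{j,i}|\le N2^{j/2}|I|^{-1/2}\min(2^{-j},|I|)$.
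\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $\alpha$ be an entry with $c=1$, and let $\E'$ denote expectation over fresh random numbers. We construct, with $O(1)$ operations, a random list $R$ such that
\begin{equation}\label{eq:sampler}
\#R\le N,\qquad\E'[R]=\mathbf O[\alpha],\qquad\E'|R|^2\le N .
\end{equation}
No entry of $R$ will start before $\alpha$, and each will use the coefficients of the equation only up to its own starting time.

Given this, $\Sample_\delta$ does the following for each entry of $L$ with coefficient $c\ne0$. It draws $n=\lceil|c|/\delta\rceil$ independent copies of $R$ and multiplies them by $c/n$. The norm of $[R]$ is at most $|R|$, so the conditional variance of the result is at most $Nc^2/n\le N\delta|c|$. Variances of different entries add, and the stated bounds follow. To preserve adaptedness, order $L$ by starting times, break ties by a fixed rule, and let the $l$-th entry use the $l$-th row of an array of random numbers reserved for this call. The rank of an entry is known at its starting time, so the output is adapted.

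It remains to construct $R$.

\noindent\textbf{The operator $\bT$, and impulses.} Let $\xi$ be exponential with mean $1/(M\mu_\lambda)$. For $\bT$ and $\alpha=(\lambda,I,1)$, return $(\lambda,I+\xi,1)$. For an impulse $(\lambda,t_0,1)$, return $(\lambda,(t_0,t_0+\xi],(\mu_\lambda\xi)^{1/2})$.

\noindent\textbf{The operator $\cD$.} Draw $l\in\mathbb Z$ with probability $\pi_l$ proportional to $2^{-|l|/2}$. Return the nonzero coefficients of $\chi_I$ at level $j_I+l$, divided by $\pi_l$; return nothing if this level is below $1$. Lemma~\ref{lem:frame} gives \eqref{eq:sampler}.

\noindent\textbf{The operators $\bA$ and $\bB$.} Let $|\lambda'|=|\lambda|+l$, and let $m(t)$ be $\bA_{\lambda'\lambda}(t)$ or $\bB_{(\lambda',k)\lambda}(t)$. Then $m=0$ unless $B_{\lambda'}$ meets $B_\lambda$, and
\begin{equation}\label{eq:entry}
\|m\|_{C^\beta[0,1]}\le N2^{-|l|/2-dl_+}.
\end{equation}
Indeed, estimating the finer factor in $L_1$ and the coarser one in $L_\infty$ gives the bound $N2^{-|l|d/2}$. This suffices for $l\le l_0$, for any fixed $l_0$. If $l>l_0$, $l_0$ is large and the balls meet, then (W2) shows that (W3) applies to $\lambda'$. We may then subtract from $a^{ij}\partial_i\psi_\lambda$, or from $\sigma^{ik}\partial_i\psi_\lambda$, its Taylor polynomial of degree $r-2$ on $B_{\lambda'}$. This gives the bound $N2^{-l(r-1+d/2)}\le N2^{-l(d+1/2)}$. Time increments are estimated in the same way.

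The centres of the relevant balls $B_{\lambda'}$ lie in a box formed by $n_l\le N2^{dl_+}$ dyadic cubes of side $2^{-|\lambda|-l}$. Draw $l$ with probability $\pi_l$, and then one of these cubes uniformly. Select the at most $N$ indices $\lambda'$ of level $|\lambda|+l$ centred in that cube, and for $\bB$ all $k\le k_0$. Give each the weight $n_l/\pi_l$. This is an unbiased sample of the column $\lambda$. By \eqref{eq:entry}, each weighted entry $\tilde m:=(n_l/\pi_l)m$ has $C^\beta$-norm at most $N$.

Finally we sample $\tilde m\chi_I$. Bisect $I$ repeatedly. For a resulting interval $I'$, let $t_{I'}$ be its left endpoint and $\hat I'$ its parent. Then
\[
\tilde m\chi_I=\sum_{\ell\ge0}\ \sum_{|I'|=2^{-\ell}|I|}c_{I'}\chi_{I'},\qquad c_I:=\tilde m(t_I),\quad c_{I'}:=2^{-\ell/2}\big(\tilde m(t_{I'})-\tilde m(t_{\hat I'})\big)\ \ (\ell\ge1),
\]
and $|c_{I'}|\le N2^{-\ell(\beta+1/2)}$. Draw $\ell$ with probability $\pi'_\ell$ proportional to $2^{-\ell(\beta-1/2)}$; this is the only place where $\beta>1/2$ is used. Draw $I'$ uniformly among the $2^\ell$ intervals. For each selected index, return the atom on $I'$ with coefficient $2^\ell c_{I'}/\pi'_\ell$. This coefficient is bounded by $N$ and is known at time $t_{I'}$, which proves \eqref{eq:sampler}.
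\end{proof}

\end{document}
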